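\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\la{\lambda}
\def\Id{\mathrm{Id}}
\def\LL{\mathbb{L}}
\def\MM{\mathfrak{M}}
\def\Top{\mathbf{Top}}
\def\sSet{\mathbf{sSet}}
\def\DDelta{\mathbf{\Delta}}
\def\nabla{\triangledown}
\def\Sing{\mathrm{Sing}}


\begin{document}

\title{A natural deformation retraction for randomized simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Marin has shown that a simplicial set can be realized by gluing spaces of random
variables, and that taking laws is a homotopy equivalence onto the usual realization.
We give a short proof of this theorem, by writing down a homotopy inverse and a homotopy
that commute with all faces and degeneracies. The usual realization is thus a natural
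strong deformation retract of the randomized one. The same formulas handle
pre-simplicial sets and the randomized singular complex, and one more formula gives
the Kan condition and Marin's Quillen equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Context}

A point of the standard simplex $\Delta_n$ is a probability law on $[n]=\{0,\dots,n\}$.
After treating simplicial complexes in \cite{SRV}, Marin attached in \cite{RSS} to every
simplicial set $F$ a space $L(F)$, glued like the geometric realization $|F|$, but out of
the spaces $\nabla_n$ of $[n]$-valued random variables. His main theorem states that
taking laws defines a homotopy equivalence $L(F)\to|F|$.

The only earlier proof that we know of is the one in \cite[\S 3]{RSS}. It starts from
two results of \cite{SRV}: the homotopy lifting property of $\nabla_n\to\Delta_n$, and
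the homotopy equivalence $\partial\nabla_n\to\partial\Delta_n$. It goes on to show that
$\partial\nabla_n\subset\nabla_n$ is a cofibration and that $L(F)$ is obtained by
successive attachments, and concludes with the gluing theorem and an induction on skeleta.
For pre-simplicial sets, a separate induction in \cite[\S 4]{RSS} builds an explicit
homotopy, which however fails to commute with degeneracies \cite[Remark 4.3]{RSS}.

Our proof uses none of these steps. It rests on two observations. First, the quantile
function of a law is a random variable with that law, and its formation commutes with
every nondecreasing map of the set of values. Second, one can move from one random variable
to another by overwriting the first with the second on a growing part of the sample
space, and this commutes with every map of the set of values. The resulting deformation
of $\nabla_n$ onto $\Delta_n$ therefore respects all the identifications defining $L(F)$.

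Neither device is new. The quantile section is in \cite[Lemma 2.4 and Proposition 4.1]{SRV},
and it is used together with face maps in \cite[\S 4]{RSS}. Its full naturality amounts
to the description of simplices by nondecreasing step functions, for which see Drinfeld
\cite{DRINFELD}, who credits a similar approach to Besser and Grayson. Overwriting goes back to
Hartman and Mycielski \cite{HM}, and is applied to simplicial complexes in
\cite[Lemma 2.5]{SRV}. Our contribution is to notice that together they give a
deformation retraction of \emph{cosimplicial} spaces, and to derive the theorems of
\cite{RSS} from it. No result of \cite{SRV} or \cite{RSS} is assumed.

\subsection{Constructions and results}

The following definitions are those of \cite{RSS}. Fix an atomless probability space
$(\Omega,\la)$, not necessarily standard, and put $I=[0,1]$. Let $\nabla_n$ be the set of
measurable maps $\Omega\to[n]$ modulo equality almost everywhere, with the metric
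$d(f,g)=\la(f\neq g)$. For $a\in\Delta_n$ and $J\subset[n]$, write
$a(J)=\sum_{j\in J}a_j$. The probability-law map $p_n:\nabla_n\to\Delta_n$ is given by
$p_n(f)(J)=\la(f^{-1}(J))$.

Let $\DDelta$ be the category of the sets $[n]$, $n\geq 0$, and nondecreasing maps.
A morphism $\sigma:[n]\to[m]$ acts on random variables by $\sigma f=\sigma\circ f$, and on
laws by $(\sigma a)(J)=a(\sigma^{-1}(J))$. These actions and the maps $p_n$ are
Lipschitz, and $p_m(\sigma f)=\sigma p_n(f)$ by definition. For a simplicial set $F$,
consider the quotient spaces
$$
L(F)=\Big(\bigsqcup_n F_n\times\nabla_n\Big)\Big/\sim,\qquad
|F|=\Big(\bigsqcup_n F_n\times\Delta_n\Big)\Big/\sim,
$$
where $F_n$ is discrete and $\sim$ is generated by
$(\alpha\sigma,x)\sim(\alpha,\sigma x)$. We write $[\alpha,x]$ for the class of
$(\alpha,x)$, and define $p_F:L(F)\to|F|$ by $p_F[\alpha,f]=[\alpha,p_n(f)]$. If $F$ is a
pre-simplicial set, only the injective $\sigma$ act on it, and the same formulas
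define $p_F:\LL(F)\to\|F\|$. Finally, for a space $X$, the $n$-simplices of
$\Sing_{RV}X$ are the continuous maps $z:\nabla_n\to X$, with $(z\sigma)(f)=z(\sigma f)$.

The first statement is Marin's main theorem \cite[Theorem 1.2]{RSS}, with the addition
of the natural deformation retraction.

\begin{theorem}\label{theo:main} (see Sections \ref{sect:SRV} and \ref{sect:kan})
\begin{enumerate}
\item Let $F$ be a simplicial set. Then $p_F:L(F)\to|F|$ has a section $s_F$, and there is a strong
deformation retraction of $L(F)$ onto the image of $s_F$, ending at $s_F\circ p_F$. Both
are natural in $F$. Hence $p_F$ is a homotopy equivalence, and $L(F)$ is homotopy
equivalent to a CW-complex.
\item The simplicial set $\Sing_{RV}X$ is a Kan complex for every space $X$.
\end{enumerate}
\end{theorem}

The next three statements recover Theorems 1.3, 1.6 and 1.7 of \cite{RSS}.

\begin{theorem}\label{theo:presimpl} (see Section \ref{sect:SRV})
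The conclusions of Theorem \ref{theo:main} (1) hold for $p_F:\LL(F)\to\|F\|$ whenever $F$
is a pre-simplicial set.
\end{theorem}

\begin{theorem}\label{theo:sing} (see Section \ref{sect:invariance})
For every space $X$, composition with the maps $p_n$ is a simplicial homotopy equivalence
$\Sing X\to\Sing_{RV}X$. Hence $|\Sing X|\to|\Sing_{RV}X|$ is a homotopy equivalence, and
$|\Sing_{RV}X|$ is weakly equivalent to $X$.
\end{theorem}

\begin{theorem}\label{theo:quillen} (see Section \ref{sect:quillen})
The adjunction $L:\sSet\rightleftarrows\Top:\Sing_{RV}$ is a Quillen equivalence, for the
standard model structure on $\sSet$ and Cole's model structure on $\Top$.
\end{theorem}

In Section \ref{sect:law} we also show that the deformation can be chosen to preserve laws.

\section{Preliminaries on measure algebras}
\label{sect:prelim}

Let $\MM$ be the algebra of measurable subsets of $\Omega$ modulo null sets, with the
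metric $\la(A\triangle B)$. The measure $\la$ and the Boolean operations are Lipschitz on
$\MM$. Since $\la$ has no atoms, Sierpi\'nski's theorem \cite{SIERPINSKI} provides an
increasing family $(\Omega_t)_{t\in I}$ in $\MM$ with $\la(\Omega_t)=t$. The example to
keep in mind is $\Omega=[0,1]$, $\Omega_t=[0,t]$. We fix such a family and put
$\Omega_t=\emptyset$ for $t<0$. The map $t\mapsto\Omega_t$ is continuous, because
$\la(\Omega_t\triangle\Omega_u)\leq|t-u|$.

An element $f\in\nabla_n$ is the same thing as a partition of $\Omega$ into \emph{level
sets} $f^{-1}(0),\dots,f^{-1}(n)\in\MM$, and
$$
2\,d(f,g)=\sum_{i=0}^n\la\big(f^{-1}(i)\,\triangle\, g^{-1}(i)\big).
$$
So a map with values in $\nabla_n$ is continuous if and only if each level set varies
continuously in $\MM$. We shall always check continuity in this way.

\section{Simplicial and pre-simplicial random variables}
\label{sect:SRV}

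In this section we prove Theorem \ref{theo:main} (1) and Theorem \ref{theo:presimpl}.

\subsection{The section}

For $a\in\Delta_n$, let $s_n(a)\in\nabla_n$ take the value $i$ on
$\Omega_{a_0+\dots+a_i}\setminus\Omega_{a_0+\dots+a_{i-1}}$. This set has measure $a_i$
and depends continuously on $a$, so $s_n:\Delta_n\to\nabla_n$ is a continuous section of
$p_n$.

\begin{lemma}\label{lem:section}
For every $\sigma:[n]\to[m]$ in $\DDelta$ and $a\in\Delta_n$, we have
$\sigma s_n(a)=s_m(\sigma a)$.
\end{lemma}

\begin{proof}
Call \emph{initial segments} the sets $\emptyset$ and $\{0,\dots,i\}$. A random variable
is determined by the preimages of the initial segments, and by construction the preimage
under $s_n(a)$ of an initial segment $J$ is $\Omega_{a(J)}$. Now let $J$ be an initial
segment of $[m]$. As $\sigma$ is nondecreasing, $\sigma^{-1}(J)$ is an initial segment of
$[n]$. Therefore
\[
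(\sigma s_n(a))^{-1}(J)=\Omega_{a(\sigma^{-1}(J))}=\Omega_{(\sigma a)(J)}
=s_m(\sigma a)^{-1}(J).\qedhere
\]
\end{proof}

\subsection{The homotopy}

Define $H_n:\nabla_n\times I\to\nabla_n$ by
$$
H_n(f,t)=\begin{cases} s_np_n(f)&\text{on }\Omega_t,\\
f&\text{on }\Omega\setminus\Omega_t.\end{cases}
$$

\begin{lemma}\label{lem:homotopy}
The map $H_n$ is a homotopy from the identity to $s_n\circ p_n$ which fixes
$s_n(\Delta_n)$ pointwise. For every $\sigma:[n]\to[m]$ in $\DDelta$, we have
$\sigma H_n(f,t)=H_m(\sigma f,t)$.
\end{lemma}

\begin{proof}
The level sets $\big((s_np_n(f))^{-1}(i)\cap\Omega_t\big)\cup
\big(f^{-1}(i)\setminus\Omega_t\big)$ are continuous in $(f,t)$. The values at $t=0$ and
$t=1$ are as stated, since $\Omega_0=\emptyset$ and $\Omega_1=\Omega$. If $f=s_n(a)$, then
$s_np_n(f)=f$ and so $H_n(f,t)=f$. Finally, $\sigma H_n(f,t)$ equals $\sigma f$ outside
$\Omega_t$. On $\Omega_t$ it equals $\sigma s_np_n(f)$, which is
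$s_m(\sigma p_n(f))=s_mp_m(\sigma f)$ by Lemma \ref{lem:section}.
\end{proof}

\subsection{Proof of Theorems \ref{theo:main} (1) and \ref{theo:presimpl}}
\label{sect:descent}

Let $F$ be a simplicial set. For $\alpha\in F_n$, set
$$
s_F[\alpha,a]=[\alpha,s_n(a)],\qquad H_F([\alpha,f],t)=[\alpha,H_n(f,t)].
$$
By the two lemmas, these formulas respect the relations
$(\alpha\sigma,x)\sim(\alpha,\sigma x)$. They thus define continuous maps
$s_F:|F|\to L(F)$ and $H_F:L(F)\times I\to L(F)$; for the second one we use the standard
fact that the product of a quotient map with $\Id_I$ is a quotient map. We have
$p_F\circ s_F=\Id$, and $H_F$ is a homotopy from $\Id$ to $s_F\circ p_F$ fixing
$s_F(|F|)$ pointwise. Both maps are natural in $F$, because a simplicial map acts only on
the coordinate $\alpha$. Since $|F|$ is a CW-complex \cite{MILNOR}, Theorem
\ref{theo:main} (1) follows.

For a pre-simplicial set the argument is the same, with $\sigma$ restricted to injective
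maps; here $\|F\|$ is a CW-complex with one $n$-cell for each element of $F_n$. \qed

\section{Additional properties}

\subsection{The Kan condition}
\label{sect:kan}

As in \cite[\S 5.1]{RSS}, we fill horns by retracting $\nabla_n$ onto them. Our retraction
does not have to cover a map of $\Delta_n$, and this allows a direct formula. Fix
$n\geq1$ and $k\in[n]$, and put
$$
\mu(f)=\min_{i\neq k}\la(f^{-1}(i)),\qquad V=\{f\in\nabla_n\mid\mu(f)=0\}.
$$

\begin{lemma}\label{lem:horn}
There is a continuous map $R:\nabla_n\times I\to\nabla_n$ such that $R(f,0)\in V$ for all
$f$, and $R(f,t)=f$ whenever $t\geq\mu(f)$. In particular, $R(\bullet,0)$ is a retraction
onto $V$.
\end{lemma}

\begin{proof}
Write $A_i=f^{-1}(i)$. For $i\neq k$, let $R(f,t)$ take the value $i$ on
$$
B_i=A_i\setminus\Omega_{(\mu(f)-t)/\la(A_i)},
$$
with $B_i=\emptyset$ if $\la(A_i)=0$, and let it take the value $k$ everywhere else. The
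subscript is at most $1$, so this makes sense. The set $B_i$ is continuous in $(f,t)$ at
the points where $\la(A_i)>0$, by Section \ref{sect:prelim}. It is continuous at the
points where $\la(A_i)=0$, because $B_i\subset A_i$ always holds. Hence $R$ is continuous.
If $t=0$ and $i$ achieves the minimum defining $\mu(f)$, then $B_i=\emptyset$. If
$t\geq\mu(f)$, then $B_i=A_i$ for all $i\neq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (2)]
Let $\delta_i$ denote the increasing injection that omits only $i$. A horn in $\Sing_{RV}X$ is
a family of continuous maps $z_i:\nabla_{n-1}\to X$, for $i\neq k$, such that
$z_j\delta_i=z_i\delta_{j-1}$ when $i<j$. The map $g\mapsto\delta_ig$ is an isometry from
$\nabla_{n-1}$ onto the closed set $\{f\in\nabla_n\mid\la(f^{-1}(i))=0\}$. For $i\neq k$
these closed sets cover $V$, and those of indices $i<j$ meet along the image of
$\nabla_{n-2}$ under $\delta_j\delta_i=\delta_i\delta_{j-1}$. So the $z_i$ glue to a
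continuous map $z:V\to X$, and filling the horn means extending $z$ to $\nabla_n$. The map
$f\mapsto z(R(f,0))$ is such an extension.
\end{proof}

This completes the proof of Theorem \ref{theo:main}. For Theorem \ref{theo:quillen} we need a
relative version, which follows from a lifting argument of Str\o m \cite{STROM}.

\begin{proposition}\label{prop:fibration}
If $q:X\to Y$ is a Hurewicz fibration, then $\Sing_{RV}X\to\Sing_{RV}Y$ is a Kan
fibration.
\end{proposition}

\begin{proof}
By the description of horns above, we are given $z:V\to X$ and $y:\nabla_n\to Y$ with
$q\circ z=y|_V$, and we must extend $z$ to a lift of $y$. Lift the homotopy $y\circ R$ to
$G:\nabla_n\times I\to X$ with $G(f,0)=z(R(f,0))$, and set $w(f)=G(f,\mu(f))$. Then
$q(w(f))=y(R(f,\mu(f)))=y(f)$, and for $f\in V$ we have $w(f)=G(f,0)=z(f)$.
\end{proof}

\subsection{Separation}

The next statement is part of \cite[Proposition 3.7]{RSS}. We need it only to ensure that
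$L$ takes its values in the category $\Top$ of Section \ref{sect:quillen}.

\begin{proposition}\label{prop:hausdorff}
For every simplicial set $F$, the space $L(F)$ is Hausdorff and compactly generated.
\end{proposition}

\begin{proof}
For $E\in\MM$, consider the probability measure
$\la_E(A)=(\la(A)+\la(A\cap E))/(1+\la(E))$. Taking laws with respect to $\la_E$ is
continuous and commutes with $\DDelta$, so it defines a continuous map $p^E:L(F)\to|F|$.
As $|F|$ is Hausdorff, $L(F)$ will be Hausdorff if the $p^E$ separate points.

Suppose that $[\alpha,f]$ and $[\beta,g]$ have the same image under every $p^E$, and take
both representatives of the least possible dimension. Then $\alpha$ and $\beta$ are
nondegenerate, and all the level sets of $f$ and $g$ have positive measure for $\la$,
hence for every $\la_E$. A point of $|F|$ has only one representative consisting of a
nondegenerate simplex and a law with positive coordinates \cite{MILNOR}. Thus
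$\alpha=\beta$ and $\la_E(f^{-1}(i))=\la_E(g^{-1}(i))$ for all $E$ and $i$. Taking
$E=\emptyset$ and then $E=f^{-1}(i)$, we get $f^{-1}(i)\subset g^{-1}(i)$ for all $i$,
whence $f=g$.

Finally, a Hausdorff quotient of a metrizable space is compactly generated.
\end{proof}

\subsection{A law-preserving variant}
\label{sect:law}

The law of $H_n(f,t)$ may vary with $t$. This does not matter elsewhere in the paper, but
it can be avoided by \emph{sorting} the values of $f$ on $\Omega_t$ instead of
overwriting them. We then obtain a homotopy with all the properties listed in
\cite[Proposition 4.2]{RSS}, and which moreover commutes with degeneracies.

\begin{proposition}
There are homotopies $H'_n$ which satisfy the conclusions of Lemma \ref{lem:homotopy}, and
such that $p_n(H'_n(f,t))=p_n(f)$ for all $f$ and $t$.
\end{proposition}

\begin{proof}
For $A\in\MM$ and $t\in I$, set
$$
h_t(A)=\Omega_{\la(A\cap\Omega_t)}\cup(A\setminus\Omega_t).
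$$
This set is continuous in $(A,t)$ and nondecreasing in $A$. It has measure $\la(A)$, since
the union is disjoint. Moreover $h_0(A)=A$, $h_1(A)=\Omega_{\la(A)}$ and
$h_t(\Omega_u)=\Omega_u$; in particular $h_t$ fixes $\emptyset$ and $\Omega$. We may
therefore define $H'_n(f,t)$ by requiring that $H'_n(f,t)^{-1}(J)=h_t(f^{-1}(J))$ for every
initial segment $J$. Only the compatibility with $\sigma:[n]\to[m]$ remains to be checked.
It holds because an initial segment $J$ of $[m]$ has preimage
$h_t(f^{-1}(\sigma^{-1}(J)))$ under both $\sigma H'_n(f,t)$ and $H'_m(\sigma f,t)$.
\end{proof}

With $H'_n$ in place of $H_n$, the deformations of Section \ref{sect:descent} take place
inside the fibers of $p_F$. Thus $p_F$ is fiber homotopy equivalent to the identity map of
its base. We do not settle Marin's conjecture that $p_F$ is a Hurewicz fibration
\cite[Conjecture 1.5]{RSS}.

\section{Homotopy invariance}
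\label{sect:invariance}

We now prove Theorem \ref{theo:sing}. Since the $p_n$ and the $s_n$ commute with
$\DDelta$, they induce simplicial maps, natural in $X$,
$$
p^*:\Sing X\to\Sing_{RV}X,\quad z\mapsto z\circ p_n,\qquad\qquad
s^*:\Sing_{RV}X\to\Sing X,\quad z\mapsto z\circ s_n,
$$
and $s^*\circ p^*=\Id$. Let $\Delta[1]$ be the simplicial set whose $n$-simplices are the
nondecreasing maps $\tau:[n]\to[1]$. Define $K:\Sing_{RV}X\times\Delta[1]\to\Sing_{RV}X$ by
$$
K(z,\tau)(f)=z\Big(H_n\big(f,\la(\tau f=1)\big)\Big),\qquad f\in\nabla_n,
$$
which is a continuous function of $f$. For $\sigma:[m]\to[n]$ in $\DDelta$ and
$g\in\nabla_m$, put $t=\la(\tau\sigma g=1)$. Lemma \ref{lem:homotopy} gives
$$
K(z\sigma,\tau\sigma)(g)=z\big(\sigma H_m(g,t)\big)=z\big(H_n(\sigma g,t)\big)
=K(z,\tau)(\sigma g),
$$
so $K$ is a simplicial map. For the constant maps $\tau=0$ and $\tau=1$ we find $K(z,0)=z$
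and $K(z,1)=z\circ s_n\circ p_n$. Hence $K$ is a simplicial homotopy from $\Id$ to
$p^*\circ s^*$, which proves the first assertion. The others follow, because geometric
realization turns simplicial homotopies into homotopies and $|\Sing X|\to X$ is a weak
homotopy equivalence \cite{MILNOR}. \qed

\section{The Quillen equivalence between $\sSet$ and $\Top$}
\label{sect:quillen}

\subsection{The model structures}

Let $\Top$ be the category of compactly generated weak Hausdorff spaces. By \cite{COLE}, it
has a model structure whose fibrations are the Hurewicz fibrations and whose weak
equivalences are the weak homotopy equivalences. In $\sSet$, the fibrations are the Kan
fibrations, and a map is a weak equivalence when its realization is one. Since
$|\Sing X|\to X$ is a weak equivalence, a map $|F|\to X$ is a weak equivalence if and only
if its adjoint $F\to\Sing X$ is.

By Proposition \ref{prop:hausdorff}, $L$ is a functor $\sSet\to\Top$. By the universal
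property of the quotient, it is left adjoint to $\Sing_{RV}$: a map $\varphi:L(F)\to X$
corresponds to $\varphi^\flat:F\to\Sing_{RV}X$, where
$\varphi^\flat(\alpha)(f)=\varphi[\alpha,f]$. By \cite[Lemma 1.3.4 and Definition
1.3.12]{HOVEY}, this adjunction is a Quillen equivalence provided that
\begin{enumerate}
\item $\Sing_{RV}$ preserves fibrations and trivial fibrations;
\item a map $\varphi:L(F)\to X$ is a weak equivalence if and only if $\varphi^\flat$ is.
\end{enumerate}

\subsection{Proof of Theorem \ref{theo:quillen}}

The functor $\Sing_{RV}$ preserves fibrations by Proposition \ref{prop:fibration}. It
preserves all weak equivalences, because $\Sing$ does and $s^*:\Sing_{RV}X\to\Sing X$ is a
natural weak equivalence by Section \ref{sect:invariance}. This gives (1).

By Theorem \ref{theo:main}, $\varphi$ is a weak equivalence if and only if
$\varphi\circ s_F:|F|\to X$ is one, that is, if and only if the adjoint $F\to\Sing X$ of
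$\varphi\circ s_F$ is one. This adjoint sends $\alpha\in F_n$ to
$a\mapsto\varphi[\alpha,s_n(a)]$, so it equals $s^*\circ\varphi^\flat$. As $s^*$ is a weak
equivalence, (2) follows. \qed

\end{document}
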